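# Oscillation frequency and critical field of domain walls in magnetic nanostripes beyond collective coordinates

Claude

*Autonomous unpublished manuscript*

The field-driven motion of a domain wall in a nanostripe is analyzed directly from the Landau-Lifshitz-Gilbert equation. For an arbitrary wall, with the full magnetostatic field and any damping, a sharp inequality bounds the deviation from the Larmor frequency by the mean velocity and width of the wall. The Larmor law is proved for every initial wall over fixed times as the damping vanishes. For thin stripes and weak damping, the field at which the steady wall loses stability is found in closed form, within 2.4%, for every width $w$. In a soft film it drops below the Walker value at about 5.5 exchange lengths, then decreases as $w^{-1/2}$, and it stays finite as the thickness tends to zero.

A domain wall (DW) in a ferromagnetic stripe separates two regions magnetized oppositely along the stripe. The speed at which a field $H$ can move it limits DW memory and logic devices. Walker's one-dimensional (1D) wall moves rigidly up to a field $H_w^{1D}$ and oscillates above it [1]. In a stripe of width $w$ and thickness $L$, steady motion ends earlier, and the oscillations are carried by vortices and antivortices crossing the stripe. Guslienko, Lee and Kim [2] described this by Thiele's equation [3] for one rigid core in a parabolic potential. They estimated $H_w=H_w^{1D}L/w$ and found the crossing time $\pi/\gamma H$ at weak damping. Related collective-coordinate theories [4] give the same time and include further modes. Balance laws for momentum [3,5] and energy [6] are known for arbitrary walls, but to our knowledge they have not yielded a bound on the frequency at finite damping.

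The critical field is less well understood. The 1D theory with demagnetizing factors [7] allows no deformation across the stripe, while simulations show a further reduction with width [8]. The long-wave corrugation of an infinite wall beyond its velocity maximum is classical [9]. Finite walls have been studied with Slonczewski's equations, where the wall width is frozen and the flat wall is stable for all $H<H_w^{1D}$ [10]. In a soft film, however, the moving wall contracts strongly, so the finite-wavelength threshold of the full equation is needed.

In this Letter we obtain both quantities without an ansatz for the wall shape. The frequency results, Eqs. (5) and (7), hold for stripes of any size, including those of Ref. 2, and for multi-vortex or chaotic motion. The critical field, Eq. (17), is derived for a stripe described by demagnetizing factors. We then show that it is the $L\to0$ limit of the full magnetostatic problem for a film with arbitrarily weak uniaxial anisotropy.

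We measure lengths in $\ell=(A/2\pi M_s^2)^{1/2}$, fields in $4\pi M_s$ and time in $1/4\pi\gamma M_s$, so the Larmor frequency equals $H>0$. The stripe is infinite along $x$, with cross-section area $S=wL$ and $L\le w$. The unit magnetization tends to $\pm\mathbf e_x$ as $x\to\mp\infty$ and obeys

$$\alpha\,\partial_t\mathbf m+\mathbf m\times\partial_t\mathbf m=\mathbf h-(\mathbf h\cdot\mathbf m)\mathbf m,\qquad \mathbf h=\nabla^2\mathbf m+\mathbf h_d+H\mathbf e_x,\tag{1}$$

with $\partial_n\mathbf m=0$ on the surface. Here $\alpha>0$ is the Gilbert damping and $\mathbf h_d$ is the magnetostatic field. We consider solutions with finite internal energy $W=\frac12\int|\nabla\mathbf m|^2dV+\frac12\int_{\mathbb R^3}|\mathbf h_d|^2dV$ and with square-integrable $\partial_t\mathbf m$ and second spatial derivatives. The symbol $\|\cdot\|$ denotes the $L^2$ norm. The position $X$ and phase $\Phi$ of any such wall are defined by

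$$2S\dot X=\int\partial_t m_x\,dV,\qquad 2S\dot\Phi=\int\mathbf m\cdot(\partial_x\mathbf m\times\partial_t\mathbf m)\,dV,\qquad\Phi(0)=0.\tag{2}$$

Thus $2S\Phi$ is the wall momentum of Refs. 3 and 5. A vortex or antivortex core crossing the stripe changes $\Phi$ by $\pm\pi$.

Suppose a continuous motion repeats, up to a translation, with period $T=2\pi/\omega$. On each line of fixed $(y,z)$, one period maps an $(x,t)$ cylinder to the sphere, with its ends sent to $\pm\mathbf e_x$. The degree $n$ of this map is an integer independent of the line, so $\Phi(T)=2\pi n$. Counting preimages of $\pm\mathbf e_z$ shows that cores of each polarization cross the line a net $n$ times, with signs set by vorticity and direction. The cycle of Ref. 2 has $n=1$.

To find the frequency, we take the scalar product of Eq. (1) with $\partial_x\mathbf m$ and with $\partial_t\mathbf m$ and integrate. The exchange and magnetostatic fields exert no net force, because $W$ is invariant under translations along $x$. This gives the known balances

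$$2S(H-\dot\Phi)=-\alpha\int\partial_t\mathbf m\cdot\partial_x\mathbf m\,dV,\qquad \dot W+\alpha\|\partial_t\mathbf m\|^2=2SH\dot X.\tag{3}$$

Let $\nu$, $\bar v$ and $1/\Delta$ be the averages over $[0,t]$ of $\dot\Phi$, $\dot X$ and $\|\partial_x\mathbf m\|^2/2S$. The length $\Delta$ is the mean Thiele width, and $\nu=n\omega$ over a period.

Both derivatives of $\mathbf m$ are tangent to the sphere. Hence the complex density

$$Z=-\partial_t\mathbf m\cdot\partial_x\mathbf m+i\,\mathbf m\cdot(\partial_x\mathbf m\times\partial_t\mathbf m)$$

has modulus $|\partial_t\mathbf m||\partial_x\mathbf m|$. By Eqs. (2) and (3), the time average of $\int Z\,dV$ is $2S[(H-\nu)/\alpha+i\nu]$. The Cauchy-Schwarz inequality in space and time, together with the energy balance, gives

$$(H-\nu)^2+\alpha^2\nu^2\le\frac{\alpha}{\Delta}\left[H\bar v+\frac{W(0)-W(t)}{2St}\right].\tag{4}$$

The last term vanishes over a period. For any other motion it is at most $W(0)/2St$, so it drops out at long times if $1/\Delta$ stays bounded. In physical units,

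$$\boxed{(\gamma H-\nu)^2+\alpha^2\nu^2\le\alpha\gamma H\,\bar v/\Delta.}\tag{5}$$

Equation (5) is sharp: every rigidly moving wall gives equality. The derivation also holds with a local anisotropy in place of $\mathbf h_d$. The precessing wall of a uniaxial wire, with $\nu=\gamma H/(1+\alpha^2)$ and $\bar v=\alpha\Delta\nu$, then gives equality at $\nu\ne0$.

Let $v_0=\gamma H\Delta/\alpha$ be the velocity of a rigid wall of the same mean width. Equation (5) implies

$$|\nu/\gamma H-1|\le\sqrt{\bar v/v_0},\qquad \bar v\ge\alpha\gamma H\Delta/(1+\alpha^2).$$

Any drop of the velocity below $v_0$ therefore requires a net flow of topological charge across the stripe. A deep drop forces this flow to proceed at nearly the Larmor rate, however many solitons take part. A periodic motion with $n=0$ cannot be slower than $v_0$.

The quantities $\bar v$ and $\Delta$ can be eliminated in favor of the initial energy. We need the bound

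$$\|\mathbf m_\perp\|\le C\sqrt W,\qquad\mathbf m_\perp=(m_y,m_z),\tag{6}$$

where $C$ depends only on the cross-section. Bounds of this type are used for static walls [11], and the proof is short.

Maxwell's equations give $\int\mathbf m\cdot\nabla\zeta\,dV=-\int_{\mathbb R^3}\mathbf h_d\cdot\nabla\zeta\,dV$. Take $\zeta=f(x)\chi(y,z)$ with smooth compactly supported factors, where $\chi=y$ on the cross-section and $y$ is measured from its center. Since $y$ has zero mean, Poincaré's inequality bounds $\int f'y\,m_x\,dV$ by a multiple of $\|f'\|\sqrt W$. The cross-section average $\tilde m_y$ therefore satisfies $|\int f\tilde m_y\,dx|\le c\|f\|_{H^1}\sqrt W$. We also have $\|\tilde m_y'\|\le c\sqrt W$. The inequality $1\le(1+p^2)^{-1}+p^2$ in Fourier space then bounds $\|\tilde m_y\|$, and Poincaré's inequality bounds $m_y-\tilde m_y$. The same argument applies to $m_z$.

Now integrate the $x$ component of $\partial_t\mathbf m=-\mathbf m\times\mathbf h+\alpha\mathbf m\times\partial_t\mathbf m$. Exchange and the applied field drop out, leaving

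$$2S|\dot X|\le C\sqrt W\left(\sqrt{2W}+\alpha\|\partial_t\mathbf m\|\right).$$

For $\alpha CH\le1$, Eq. (3) then gives $\dot W+\frac\alpha2\|\partial_t\mathbf m\|^2\le2CHW$. By Gronwall's lemma, both $W(t)$ and $\frac\alpha2\int_0^t\|\partial_t\mathbf m\|^2dt$ are at most $W(0)e^{2CHt}$. We insert these bounds and $\|\partial_x\mathbf m\|^2\le2W$ in the time integral of the force balance and obtain

$$|\Phi(t)-Ht|\le\frac{W(0)}{S}\,e^{2CHt}\sqrt{\alpha t}.\tag{7}$$

At fixed $H$ and $\alpha\to0$, every wall thus gains the phase $\pi$ in a time tending to $\pi/H$. This is the crossing time of Refs. 2 and 4, now without any assumption on the wall structure. A steady wall has $\Phi\equiv0$, so setting $t=1/CH$ shows that it requires $H\le e^4C\alpha(W/S)^2$.

To calculate the critical field, we put $\mathbf h_d=-(0,N_ym_y,N_zm_z)$ with $0<N_y<N_z$. For $\mathbf m=(\cos\theta,\sin\theta\cos\varphi,\sin\theta\sin\varphi)$, Eq. (1) becomes

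$$\alpha\partial_t\theta-\sin\theta\,\partial_t\varphi=\nabla^2\theta-\sin\theta\cos\theta\left(|\nabla\varphi|^2+N_y\cos^2\varphi+N_z\sin^2\varphi\right)-H\sin\theta,$$

$$\alpha\sin\theta\,\partial_t\varphi+\partial_t\theta=\frac{\nabla\cdot(\sin^2\theta\,\nabla\varphi)}{\sin\theta}-(N_z-N_y)\sin\theta\sin\varphi\cos\varphi.$$

Walker's solution has constant $\varphi$, with $\sin\theta=\psi\equiv\operatorname{sech}\xi$, $-\cos\theta=\tau\equiv\tanh\xi$ and $\xi=(x-vt)/\delta$. Its parameters satisfy

$$\beta\equiv\delta^{-2}=N_y\cos^2\varphi+N_z\sin^2\varphi,\qquad H=\frac{\alpha v}{\delta}=\alpha\sqrt{(\beta-N_y)(N_z-\beta)}.\tag{8}$$

As $H$ rises from zero to $H_w^{1D}=\alpha(N_z-N_y)/2$, $\beta$ rises from $N_y$ to $\beta_{1D}=(N_y+N_z)/2$. We define $H_w$ as the field at which this branch first loses linear stability or ends. Stability means that the half-plane $\operatorname{Re}\lambda\ge0$ contains no spectrum except the simple translation eigenvalue.

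We perturb $\theta$ by $a(\xi)$ and $\varphi$ by $b(\xi)/\psi$, both multiplied by $e^{\lambda t/\delta^2}$ and by a Neumann mode of the cross-section with wave number $q$. The smallest nonzero $q$ is $\pi/w$. We introduce

$$k=q\delta,\quad u=v\delta,\quad\eta=\alpha u=H\delta^2,\quad\kappa_{y,z}=N_{y,z}\delta^2,\quad\rho=\kappa_y\kappa_z,\quad s=\kappa_y+\kappa_z-2,$$

so that $u^2=1+s-\rho$. With $D=\partial_\xi+\tau$, we have $D^\dagger D=-\partial_\xi^2+1-2\psi^2$, $DD^\dagger=-\partial_\xi^2+1$ and $D\psi=0$. The linearized equations for $\mathbf g=(a,b)$ are

$$\left[(\alpha+\hat J)\lambda+\hat Q-\eta D+k^2\right]\mathbf g=0,\qquad\hat J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\hat Q=\begin{pmatrix}D^\dagger D&-uD^\dagger\\-uD&D^\dagger D+s\end{pmatrix}.\tag{9}$$

The non-Hermitian term $\eta D$ is removed by an exponential weight, a standard device for fronts [12]. Substituting $\mathbf g=e^{-\eta\xi/2}\tilde{\mathbf g}$ gives

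$$\left[(\alpha+\hat J)\Lambda+\hat M\right]\tilde{\mathbf g}=0,\qquad\Lambda=\lambda+\frac{u\eta}2,\qquad\hat M=\hat Q+k^2-\eta\tau-\frac{\eta^2}4.\tag{10}$$

Consider any equation of this form with Hermitian $\hat M$ and $\|\tilde{\mathbf g}\|=1$. The product $\langle\tilde{\mathbf g},\hat J\tilde{\mathbf g}\rangle=ij$ is imaginary, so $\operatorname{Re}\Lambda=-\alpha\langle\tilde{\mathbf g},\hat M\tilde{\mathbf g}\rangle/(\alpha^2+j^2)$. Consequently, for $c\ge0$,

$$\hat M>-\alpha c\quad\text{implies}\quad\operatorname{Re}\Lambda<c.\tag{11}$$

We must check that the weight hides no instability. Assume $H<N_y$, which holds at weak damping. At $\xi\to\pm\infty$, a solution of Eq. (9) proportional to $e^{(ip-\sigma)\xi}$, with $0\le\sigma\le\eta/2$, obeys $[(\alpha+\hat J)\Lambda'+\hat G]\mathbf g=0$. Here $\operatorname{Re}\Lambda'=\operatorname{Re}\lambda+u\sigma$ and

$$\hat G=p^2+k^2\mp\eta-\sigma^2+\begin{pmatrix}1&\mp u\\\mp u&1+s\end{pmatrix}-\frac{2\sigma p}{\alpha}\,i\hat J.$$

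The displayed real matrix has eigenvalues $\kappa_y,\kappa_z>\eta$. Moreover $(2\sigma/\alpha)^2\le u^2<\kappa_y+\kappa_z-2\eta$, because $1+\rho\ge2\kappa_y>2\eta$. Thus

$$(p^2+\kappa_y-\eta)(p^2+\kappa_z-\eta)>(2\sigma p/\alpha)^2,$$

and $\hat G>-\eta\sigma$. Equation (11) then gives $\operatorname{Re}\lambda<0$.

For coefficients that converge exponentially, these limiting exponents determine the essential spectrum and the decay of eigenfunctions [12]. Hence in $\operatorname{Re}\lambda\ge0$ both Eq. (9) and Eq. (10) have only isolated eigenvalues, and every generalized eigenfunction of Eq. (9) belongs to the weighted space. Applying Eq. (11) with $c=u\eta/2$, we conclude that **for any damping with $H<N_y$, a mode decays if $\hat Q+k^2-\eta>0$.**

It remains to decide when $\hat Q+k^2$ is positive. Completing the square gives

$$\langle\mathbf g,(\hat Q+k^2)\mathbf g\rangle=\|Da-ub\|^2+k^2\|a\|^2+\langle b,(-\partial_\xi^2-2\psi^2+\rho+k^2)b\rangle.\tag{12}$$

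For $k>0$, the minimum of the first two terms over $a$ is $u^2k^2\langle b,(DD^\dagger+k^2)^{-1}b\rangle$. Since $DD^\dagger$ has constant coefficients, $\hat Q+k^2$ is positive exactly when the scalar operator

$$\hat R=-\partial_\xi^2-2\psi^2+F(-i\partial_\xi)$$

is positive, where

$$F(p)=\rho+k^2+\frac{u^2k^2}{1+p^2+k^2}=\frac{q^2p^2+\left[N_yN_zp^2+(N_y+q^2)(N_z+q^2)\right]/\beta}{\beta(1+p^2)+q^2}.\tag{13}$$

The first form shows that $F$ increases with $q$, so the mode $q=\pi/w$ decides stability. The second shows that $F$ decreases strictly with $\beta$.

The operator $-\partial_\xi^2-2\psi^2$ has a single bound state $\psi$, with eigenvalue $-1$, and the rest of its spectrum is nonnegative. The essential spectrum of $\hat R$ is positive. The bottom $r$ of the spectrum of $\hat R$ equals $N_z/N_y+k^2-1>0$ at $\beta=N_y$, and $(N_y+q^2)/N_z-1$ at $\beta=N_z$. For $q^2<N_z-N_y$ it therefore changes sign exactly once, at a value $\beta_c$. For larger $q$ it is positive for all $\beta<N_z$, and we set $\beta_c=N_z$.

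To locate $\beta_c$, let $\langle\cdot\rangle_\psi$ denote the average with the normalized Fourier density of $\psi$, which is $\frac\pi4\operatorname{sech}^2(\pi p/2)$. Then

$$\langle p^2\rangle_\psi=\frac13,\qquad\left\langle\frac1{1+p^2}\right\rangle_\psi=\int_0^\infty\frac{xe^{-x}}{\sinh x}\,dx=\frac{\pi^2}{12}.$$

The trial function $\psi$ gives $r\le\langle F\rangle_\psi-1$. Jensen's inequality for the concave function $t/(1+k^2t)$, with $t=(1+p^2)^{-1}$, yields

$$r\le\rho+k^2+\frac{u^2k^2}{12/\pi^2+k^2}-1.$$

In the other direction, $-\partial_\xi^2-2\psi^2$ is bounded below by minus the projector on $\psi$. The Cauchy-Schwarz inequality then gives $\hat R\ge(1-\langle1/F\rangle_\psi)F$. Since $1/F$ is concave in $p^2$, we have $r>0$ whenever $F>1$ at $p^2=1/3$. At $r=0$ the two estimates force

$$\rho+k^2+\frac{u^2k^2}{\mu+k^2}=1\qquad\text{for some }\ \frac{12}{\pi^2}\le\mu\le\frac43.\tag{14}$$

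In the original variables this reads

$$\mu\beta_c^2+(2-\mu)q^2\beta_c=\mu N_yN_z+(N_y+N_z)q^2+q^4.\tag{15}$$

For $\beta<\beta_c$ and small $\alpha$, we have $\hat Q+k^2-\eta>0$, so all nonuniform modes decay.

For $\beta>\beta_c$ there is a growing mode, by an argument familiar from transverse instabilities of solitons [13]. Put $\alpha=0$. Split $\hat Q+k^2$ into $\hat Q_1$, acting on odd $a$ and even $b$, and $\hat Q_2$, acting on even $a$ and odd $b$. The matrix $\hat J$ exchanges these sectors. By Eq. (12), $\hat Q_2\ge k^2$, so the negative direction belongs to $\hat Q_1$. Equation (9) reduces to

$$\left(\hat Q_1+\lambda^2\hat J^\dagger\hat Q_2^{-1}\hat J\right)\mathbf g_1=0.$$

For real $\lambda$, this Hermitian operator is at least $k^2$ on $b\perp\psi$, and it has a negative eigenvalue at $\lambda=0$. Its form exceeds $c\|\mathbf g_1\|_{H^1}^2+c\lambda^2\|\mathbf g_1\|_{H^{-1}}^2-c'\|\mathbf g_1\|^2$, so it is positive at large $\lambda$. Its lowest eigenvalue therefore vanishes at some $\lambda>0$. This $\lambda$ is an isolated eigenvalue of Eq. (9), whose essential spectrum at $\alpha=0$ is imaginary. It persists at small $\alpha$, because the terms containing $\alpha$ are relatively bounded [14].

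We also verify that the uniform mode $k=0$ does not become unstable first. Fix a closed interval of $\beta$ from $N_y$ to a value below $\beta_{1D}$. By Eq. (12), $\hat Q$ is strictly positive on $a,b\perp\psi$. By continuity, for small $\alpha$, $\hat M$ is strictly positive on the subspace $Y$ defined by $a,b\perp e^{\eta\xi/2}\psi$.

Along the flow $(\alpha+\hat J)\dot{\tilde{\mathbf g}}=-\hat M\tilde{\mathbf g}$, the form $\langle\tilde{\mathbf g},\hat M\tilde{\mathbf g}\rangle$ decreases at the rate $2\alpha\|\dot{\tilde{\mathbf g}}\|^2$. It is therefore negative on the invariant subspace with $\operatorname{Re}\Lambda>0$, which has dimension at most two. For $u>0$, at most two eigenvalues thus have $\operatorname{Re}\lambda\ge0$. One is $\lambda=0$, with eigenfunction $(\psi,0)$, so any other is real.

At $\beta=N_y$ we have $\hat Q=\operatorname{diag}(D^\dagger D,D^\dagger D+s)$ with $s>0$, and the wall is stable. As $\beta$ grows, stability can be lost only if $\lambda=0$ becomes multiple. There would then be an adjoint null vector orthogonal to $(\alpha+\hat J)(\psi,0)=(\alpha\psi,\psi)$. It would also be orthogonal to

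$$(\hat Q-\eta D)(u\xi\psi,\psi)=\left(-\alpha u^2\psi,\ (\rho-1)\psi\right).$$

These two vectors are independent, since their determinant is $\alpha s\neq0$. In the weighted variables the adjoint vector thus lies in $Y$. The real part of its equation makes the form of $\hat M+\eta^2/2$ vanish on it, which is impossible.

We have shown that, as $\alpha\to0$,

$$H_w/\alpha\to\sqrt{(\beta_*-N_y)(N_z-\beta_*)},\qquad\beta_*=\min(\beta_c,\beta_{1D}).\tag{16}$$

The remaining uncertainty in $\mu$ matters little. At the root of Eq. (15) we have $\rho+k^2\le1$ and $\beta\le N_z$, so

$$0\le-\frac{d\beta}{d\mu}=\frac{\beta^2-N_yN_z-q^2\beta}{2\mu\beta+(2-\mu)q^2}\le\frac{\beta-N_y}{2\mu}.$$

Over the interval in Eq. (14), the field therefore varies by at most the factor $(\pi^2/9)^{1/4}<1.024$. Evaluating it at $\mu=4/3$ and restoring units gives the weak-damping critical field for every width:

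$$\boxed{1\le\frac{H_w}{4\pi\alpha M_s\sqrt{(\beta_0-N_y)(N_z-\beta_0)}}\le\sqrt{\frac\pi3},}\tag{17}$$

$$\beta_0=\min\left\{\frac{N_y+N_z}2,\ \frac{\sqrt{13q^4+12(N_y+N_z)q^2+16N_yN_z}-q^2}4\right\},\qquad q=\frac{\pi\ell}w.$$

For a soft film, $N_y\to0$ and $N_z\to1$, Eq. (15) shows that $H_w=H_w^{1D}$ up to a critical width between $5.44\ell$ and $5.51\ell$. For $N_y\ll1$ and $w\gg\ell$ it gives

$$H_w\simeq4\pi\alpha M_s\left(N_y+\frac{\pi^2\ell^2}{\mu w^2}\right)^{1/4}.\tag{18}$$

When $N_y\ll(\ell/w)^2$, this becomes $H_w\simeq c_0H_w^{1D}\sqrt{\ell/w}$ with $3.29<c_0<3.38$. The growing mode varies as $\cos(\pi y/w)$, with $y$ measured from an edge, so it tilts the magnetization differently at the two edges. Since $\rho<1$ at threshold, the wall first passes through its maximal velocity $4\pi\gamma M_s\ell(\sqrt{N_z}-\sqrt{N_y})$, which is attained at $\rho=1$.

These conclusions survive the nonlocal magnetostatic field in sufficiently thin stripes. As in Ref. 2, take $\mathbf m$ independent of $z$. Add a uniaxial anisotropy $\frac12K(m_y^2+m_z^2)$, with $K>0$ as small as we like. Let $\mathbf M$ be $\mathbf m$ extended by zero outside the stripe. The thickness-averaged field has Fourier components

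$$\mathbf h_\parallel=-(1-f)\,\frac{\mathbf p(\mathbf p\cdot\mathbf M)}{p^2},\qquad h_z=-fM_z,\qquad f=\frac{1-e^{-pL}}{pL}.$$

We have $0\le1-f\le\min(1,pL/2)\le(pL)^{1/4}$, and extension by zero maps $H^1$ boundedly into $H^{1/4}$. Hence $\mathbf h_d+m_z\mathbf e_z$ is an operator of norm $O(L^{1/4})$ from $H^1$ to $L^2$. The component $-\tanh\xi$ of the wall enters only through its square-integrable derivative and contributes $O(L)$.

Near Walker's wall, the steady equation is thus a small $C^1$ perturbation, from $H^2$ to $L^2$, of the local one with $N_y=K$ and $N_z=1+K$. Fix a small $\alpha$ and take $\beta<\beta_*$, or $\beta$ slightly above $\beta_c<\beta_{1D}$. In both cases translation is the only zero mode, and it is algebraically simple. The implicit function theorem, with the velocity as an unknown and the position fixed, gives a nearby steady wall for all small $L$. Its linearized operator is a small relatively bounded perturbation of a sectorial one [14], and translation invariance keeps one eigenvalue at zero. The wall is therefore stable in the first case and unstable in the second.

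Equation (17) thus holds for the full magnetostatic problem when $L\to0$ is taken before $\alpha\to0$. In particular, the critical field and the maximal velocity have nonzero limits. The estimates $H_w^{1D}L/w$ and $2\gamma M_sL$ of Ref. 2 cannot be extended to such stripes.

Published simulations indicate the range of Eq. (17). For a Permalloy stripe 80 nm wide and 4 nm thick, with $\alpha=0.1$, Ref. 8 found $H_w/H_w^{1D}\approx0.57$, whereas Eq. (17) gives about $0.91$. The nonuniform field of the edge charges is evidently important at that thickness, and we do not claim Eq. (17) for the 10 nm stripes of Ref. 2. With demagnetizing factors alone, Ref. 8 saw no instability below $H_w^{1D}$. A $y$-independent state remains $y$-independent in that model, however, so the instability found here needs a nonuniform seed to appear.

Two questions remain open. We have not excluded other stable steady walls above $H_w$, and we have not proved that the motion there is periodic. Equations (4)–(7) depend on neither point. They constrain any wall motion of the stated regularity, in thin or thick stripes, and they turn the Larmor law of the soliton model into a consequence of the Landau-Lifshitz-Gilbert equation with explicit error bounds.
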